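\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\proj}[1]{\operatorname{proj}(#1)}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\PL}{P(\mathbb{L}_2)}

\title[An exotic category and a Toda bracket]{An exotic finite pretriangulated category detected by a single Toda bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce from one matrix identity and one Toda bracket the theorem of D\'iaz Cabrera and Muro that the finite-dimensional projective modules over the preprojective algebra of type $\mathbb{L}_2$, over any algebraically closed field, carry a pretriangulated structure with no algebraic or topological model.
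\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

A \emph{pretriangulated category} satisfies all of Verdier's axioms for a triangulated category, with the possible exception of the octahedral axiom \cite[Definition 1.1.2]{Nee01}. The familiar examples come with a model. A triangulated category is \emph{algebraic} if it admits a fully faithful exact functor to the stable category of a Frobenius category \cite{Kel06}, and \emph{topological} if it admits one to the homotopy category of a stable model category \cite{Sch10}. Pretriangulated categories of neither kind are said to be \emph{exotic}.

Muro, Schwede and Strickland \cite{MSS07} showed that finitely generated free $\mathbb{Z}/(4)$-modules form an exotic triangulated category. Rizzardo and Van den Bergh \cite{RV20} gave examples which are linear over a field of characteristic $0$. Pretriangulated categories in which the octahedral axiom fails are now known too, see \cite{CIL+26,HL26}.

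This paper is about the example of D\'iaz Cabrera and Muro \cite{DM26}. Over a field $k$, consider the quiver with relations
\begin{equation}\label{eq:presentation}
\begin{tikzcd}
1 \arrow[r, shift left, "a_1"] \arrow[loop left, "b"] & 2, \arrow[l, shift left, "a_2"]
\end{tikzcd}
\qquad a_1a_2=b^2,\qquad a_2a_1=0,
\end{equation}
where paths are read from left to right. It presents $\PL$, the \emph{preprojective algebra of generalized Dynkin type $\mathbb{L}_2$} \cite{BES07}. We write $\proj{\Lambda}$ for the category of finite-dimensional projective right modules over an algebra $\Lambda$.

\begin{theorem}[\cite{DM26}]\label{thm:main}
For every algebraically closed field $k$, there is a pretriangulated structure on $\proj{\PL}$ which is not a topological triangulated structure, and not an algebraic triangulated structure over any commutative ring.
\end{theorem}

Our purpose is to give a short proof. Regard morphisms of projectives as matrices with entries in $\PL$. The shift functor applies to each entry the automorphism $\sigma$ which fixes the vertices and sends
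\begin{equation}\label{eq:sigma}
a_1\mapsto -a_1,\qquad a_2\mapsto -a_2,\qquad b\mapsto -b-b^3.
\end{equation}
Equivalently, the inverse shift is restriction of scalars along $\sigma$, as in \cite{DM26}. The exact triangles are built from those of Amiot's triangulated structure \cite{Ami07}, whose shift just changes the signs of the arrows. We keep the triangles whose three matrices have entries in the radical, add the trivial triangles, and close under direct sums and under isomorphisms with respect to the new shift.

The proof has three steps. Theorem \ref{thm:twist} says when this recipe yields a pretriangulated structure, and it is proved by checking the axioms. Proposition \ref{prop:identity} verifies the hypotheses for $\PL$ by multiplying three block matrices. Theorem \ref{thm:shift} shows that, in a topological structure, the shift would have to send $b$ to $-b$. The reason is that the relations \eqref{eq:presentation} provide a null-homotopy $H$ of $b^4$ which commutes with $b^2$. The element $bH-Hb$ of the Toda bracket $\langle b,b^3,b\rangle$ therefore anticommutes with $b$, and this element turns out to be invertible.

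The algebra, the automorphism $\sigma$, and the idea of placing the obstruction in the shift functor all come from \cite{DM26}. Our definition of the triangles is modelled on the description obtained in \cite[\S2]{DM26}. What changes is the argument. There, the structure is produced by Heller's classification \cite{Hel68}, after a case analysis of the $18$ indecomposable non-projective modules. Algebraic models are excluded by the uniqueness theorem of \cite{Mur22}, and topological ones by comparing Hochschild and Mac Lane cohomology, separately in zero and positive characteristic, with the help of integral forms of all modules. We need none of these tools. Like \cite{DM26}, we start from the known triangulated structure on $\proj{\PL}$. Beyond that, we only use general facts on triangles and on homotopies, and the fact that algebraic structures are topological. The bracket construction is Toda's \cite{Tod62}, and ruling out models by a direct computation with homotopies is in the spirit of \cite{MSS07}.

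He and Le \cite[Theorem 5.6]{HL26} have since proved that the structure of \cite{DM26} satisfies the octahedral axiom; for the absence of models they refer to \cite{DM26}. That axiom is not part of Theorem \ref{thm:main}, and we neither use nor reprove their result.

\section{Pretriangulated categories of matrices}\label{sec:matrices}

Let $\Lambda$ be a basic finite-dimensional algebra over a field, $J$ its radical, and $e_1,\dots,e_n$ a complete set of primitive orthogonal idempotents. Put $P^i=e_i\Lambda$, so that $\operatorname{Hom}(P^j,P^i)=e_i\Lambda e_j$, acting by left multiplication. We replace $\proj{\Lambda}$ with the equivalent category whose objects are the finite sums $P^{i_1}\oplus\dots\oplus P^{i_r}$ and whose morphisms are matrices. A morphism is \emph{radical} if its entries lie in $J$.

An automorphism $\sigma$ of $\Lambda$ fixing each $e_i$ acts on matrices entry by entry. This defines an automorphism of $\proj{\Lambda}$, also called $\sigma$, which is the identity on objects. For all shift functors of this form, a \emph{triangle} is the same thing, namely a triple $T=(f,g,h)$ of morphisms
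\[X\xrightarrow{f}Y\xrightarrow{g}Z\xrightarrow{h}X.\]
Morphisms and rotations do depend on the shift. A \emph{$\sigma$-morphism} from $T$ to $T'=(f',g',h')$ is a triple $(\alpha,\beta,\gamma)$ with
\[\beta f=f'\alpha,\qquad \gamma g=g'\beta,\qquad \sigma(\alpha)h=h'\gamma,\]
and the \emph{$\sigma$-rotation} of $T$ is $R_\sigma T=(g,h,-\sigma(f))$. A pretriangulated structure with shift $\sigma$ is a class of triangles, called \emph{exact}, which is closed under $\sigma$-isomorphisms and satisfies the following axioms.
\begin{itemize}
\item[(TR1)] Each $X\xrightarrow{1}X\to0\to X$ is exact, and each morphism is the first map of an exact triangle.
\item[(TR2)] A triangle $T$ is exact if and only if $R_\sigma T$ is.
\item[(TR3)] If $T$ and $T'$ are exact, each pair $(\alpha,\beta)$ with $\beta f=f'\alpha$ extends to a $\sigma$-morphism $T\to T'$.
\end{itemize}
A triangle is \emph{minimal} if its three maps are radical, and \emph{trivial} if it has one of the forms
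\[X\xrightarrow{1}X\to0\to X,\qquad 0\to X\xrightarrow{1}X\to 0,\qquad X\to0\to X\xrightarrow{1}X.\]
Trivial triangles are exact in any such structure. The next lemma is standard.

\begin{lemma}\label{lem:minimal}
In a pretriangulated structure with shift $\sigma$, each exact triangle is $\sigma$-isomorphic to the direct sum of a minimal exact triangle and finitely many trivial triangles.
\end{lemma}

\begin{proof}
Let $(f,g,h)$ be exact. An entry of $f$ outside $J$ is an automorphism of some $P^i$. If there is one, row and column operations turn $f$ into $f_0\oplus 1_{P^i}$. Direct sums of exact triangles are exact, and the first map determines an exact triangle up to isomorphism \cite[Propositions 1.2.1 and 1.1.20]{Nee01}. Hence $(f,g,h)$ is isomorphic to the sum of an exact triangle and a non-zero trivial one. By rotating, the same holds if $g$ or $h$ is not radical. Induction on the number of summands of $X\oplus Y\oplus Z$ finishes the proof.
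\end{proof}

\begin{theorem}\label{thm:twist}
Let $\nu$ and $\phi$ be automorphisms of $\Lambda$ fixing each $e_i$, and let $\triangle$ be a pretriangulated structure on $\proj{\Lambda}$ with shift $\nu$. Assume that:
\begin{enumerate}
\item\label{it:socle} $J(\phi(x)-x)=0=(\phi(x)-x)J$ for all $x\in\Lambda$.
\item\label{it:identity} For each radical $f\colon X\to Y$ there is $s\colon Y\to X$ with $\phi(f)=f+fsf$.
\end{enumerate}
Put $\sigma=\nu\phi$. Let $\triangle'$ be the class of triangles which are $\sigma$-isomorphic to a finite direct sum of trivial triangles and minimal triangles of $\triangle$. Then $\triangle'$ is a pretriangulated structure with shift $\sigma$.
\end{theorem}

\begin{proof}
(TR1) Trivial triangles lie in $\triangle'$. Given $f$, apply Lemma \ref{lem:minimal} to a triangle of $\triangle$ which starts with $f$. We get a direct sum $(f_0,g_0,h_0)$ as in the statement and isomorphisms $\alpha,\beta$ with $\beta f=f_0\alpha$. Then $(\alpha,\beta,1)$ is a $\sigma$-isomorphism from $(f,g_0\beta,\sigma(\alpha)^{-1}h_0)$ to $(f_0,g_0,h_0)$.

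(TR2) The rotation $R_\sigma$ is an automorphism of the category of triangles and $\sigma$-morphisms. It preserves direct sums and permutes the isomorphism classes of trivial triangles. The rotation $R_\nu$ permutes the minimal triangles of $\triangle$. So both $R_\sigma$ and its inverse will preserve $\triangle'$ once we know that $R_\sigma T$ is $\sigma$-isomorphic to $R_\nu T$ for each minimal $T=(f,g,h)$ in $\triangle$.

Take $s$ as in \eqref{it:identity} and put $w=1+\nu(s)\nu(f)$. It is invertible because $\nu(f)$ is radical. We have $wh=h$ since $\nu(f)h=0$, and $\nu(f)w=\nu(f+fsf)=\sigma(f)$. This gives the required $\sigma$-isomorphism:
\[
\begin{tikzcd}[column sep=large]
Y\arrow[r,"g"]\arrow[d,"1"']&Z\arrow[r,"h"]\arrow[d,"1"']&X\arrow[r,"-\sigma(f)"]\arrow[d,"w"']&Y\arrow[d,"1"]\\
Y\arrow[r,"g"']&Z\arrow[r,"h"']&X\arrow[r,"-\nu(f)"']&Y.
\end{tikzcd}
\]

(TR3) The extension problem is invariant under $\sigma$-isomorphisms, and for direct sums it splits into one problem for each pair of summands. We may thus assume that each of $T$ and $T'$ is trivial or a minimal triangle of $\triangle$. In particular, both belong to $\triangle$.

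If $h$ is radical, then $\sigma(\alpha)h=\nu(\alpha)h$ by \eqref{it:socle}. Hence a $\nu$-morphism extending $(\alpha,\beta)$, which exists by (TR3) for $\triangle$, is also a $\sigma$-morphism.

If not, $T$ is $X\to0\to X\xrightarrow{1}X$, so $\beta=0$ and $f'\alpha=0$. The map $f'$ is radical or an identity. In the first case $f'\phi(\alpha)=f'\alpha$ by \eqref{it:socle}, and in the second $\alpha=0$. Either way $f'\phi(\alpha)=0$, so (TR3) for $\triangle$ gives a $\nu$-morphism $(\phi(\alpha),0,\gamma)$. Then $(\alpha,0,\gamma)$ is a $\sigma$-morphism.
\end{proof}

\section{The example}\label{sec:example}

From now on $k$ is algebraically closed and $\Lambda=\PL$. The relations \eqref{eq:presentation} are homogeneous for path length, and they imply
\begin{equation}\label{eq:zero}
b^2a_1=0,\qquad a_2b^2=0,\qquad b^4=0.
\end{equation}
The usual basis of $\Lambda$, sorted by length, is
\begin{equation}\label{eq:basis}
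e_1,\ e_2;\qquad b,\ a_1,\ a_2;\qquad b^2,\ ba_1,\ a_2b;\qquad b^3,\ a_2ba_1.
\end{equation}
In particular $J^4=0$ and $e_1\Lambda e_1=k[b]/(b^4)$. As morphisms of projectives, the arrows are $b\colon P^1\to P^1$, $a_1\colon P^2\to P^1$ and $a_2\colon P^1\to P^2$. Let $\nu$ be the involution of $\Lambda$ which fixes $e_1,e_2$ and changes the sign of each arrow. Our starting point is the following known result.

\begin{theorem}[\cite{BES07,Ami07}]\label{thm:standard}
The category $\proj{\Lambda}$ has a triangulated structure with shift $\nu$.
\end{theorem}

In detail, Bia\l kowski, Erdmann and Skowro\'nski show that $\Lambda$ is self-injective and construct an exact sequence of bimodules
\[0\to\Lambda_\nu\to Q_2\to Q_1\to Q_0\to\Lambda\to0\]
with each $Q_i$ projective \cite[Proposition 2.3]{BES07}. Here the subscript $\nu$ twists the right action. Tensoring with this sequence and twisting by $\nu$, we obtain an exact sequence $0\to\id\to X^0\to X^1\to X^2\to(-)_\nu\to0$ of exact endofunctors of the category of finite-dimensional modules, where the $X^i$ take projective values. By \cite[Theorem 8.1]{Ami07}, such a sequence makes $\proj{\Lambda}$ triangulated with shift $(-)_\nu$. On matrices, this functor is $\nu^{-1}=\nu$.

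Following \cite{DM26}, let $\phi$ fix $e_1,e_2,a_1,a_2$ and send $b\mapsto b+b^3$. This respects the relations because $(b+b^3)^2=b^2$. The resulting endomorphism of $\Lambda$ fixes each element of \eqref{eq:basis} other than $b$, so it is an automorphism. The composite $\nu\phi$ is the automorphism $\sigma$ of \eqref{eq:sigma}.

\begin{proposition}\label{prop:identity}
The automorphism $\phi$ satisfies conditions \eqref{it:socle} and \eqref{it:identity} of Theorem \ref{thm:twist}.
\end{proposition}

\begin{proof}
Condition \eqref{it:socle} holds because $\phi(x)-x$ is a scalar multiple of $b^3$ and $J^4=0$.

For \eqref{it:identity}, reorder the summands and write a given radical morphism as
\[f\colon (P^1)^{m}\oplus(P^2)^{m'}\longrightarrow (P^1)^{n}\oplus(P^2)^{n'}.\]
There are matrices $B\colon k^m\to k^n$, $A_1\colon k^{m'}\to k^n$ and $A_2\colon k^m\to k^{n'}$ over $k$ such that
\[f\equiv\begin{pmatrix}Bb&A_1a_1\\A_2a_2&0\end{pmatrix}\pmod{J^2},\qquad\quad
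\phi(f)-f=\begin{pmatrix}Bb^3&0\\0&0\end{pmatrix}.\]
Choose a basis $\{A_1x_i\}$ of $\im A_1$. Enlarge it by vectors $By_j$ to a basis of $\im A_1+\im B$, and then to a basis of $k^n$. Define $S\colon k^n\to k^m$ by $By_j\mapsto y_j$ and $S'\colon k^n\to k^{m'}$ by $A_1x_i\mapsto x_i$, each map being zero on the remaining basis vectors. Then $SA_1=0$, and $E=BS+A_1S'$ is the identity on $\im A_1+\im B$, so $EB=B$. Put
\[s=\begin{pmatrix}Sb&0\\S'a_2&0\end{pmatrix}.\]
Since $J^4=0$, the product $fsf$ depends only on $f$ modulo $J^2$. Using $a_1a_2=b^2$ and \eqref{eq:zero}, we find
\[fsf=\begin{pmatrix}Eb^2&0\\A_2S\,a_2b&0\end{pmatrix}\begin{pmatrix}Bb&A_1a_1\\A_2a_2&0\end{pmatrix}
=\begin{pmatrix}EB\,b^3&0\\0&A_2SA_1\,a_2ba_1\end{pmatrix},\]
and this is $\phi(f)-f$.
\end{proof}

Theorem \ref{thm:twist} now applies to the structure in Theorem \ref{thm:standard}.

\begin{corollary}\label{cor:existence}
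The category $\proj{\Lambda}$ has a pretriangulated structure whose shift is the automorphism $\sigma$ of \eqref{eq:sigma}.
\end{corollary}

\section{No model of either kind}\label{sec:no_model}

We keep $\Lambda=\PL$. A model imposes the following constraint on the shift functor, whatever the exact triangles are. The model need not be $k$-linear in any sense.

\begin{theorem}\label{thm:shift}
If $\proj{\Lambda}$ has a topological triangulated structure whose shift functor $\Sigma$ satisfies $\Sigma P^1=P^1$, then $\Sigma b=-b$.
\end{theorem}

Before proving this, we draw the conclusion which establishes Theorem \ref{thm:main}.

\begin{corollary}\label{cor:exotic}
The pretriangulated structure of Corollary \ref{cor:existence} is not topological, and it is not algebraic over any commutative ring.
\end{corollary}

\begin{proof}
It is not topological because $\sigma(b)=-b-b^3\neq-b$. An essentially small algebraic triangulated category embeds as a full triangulated subcategory in the derived category of a small DG category \cite[Theorem 3.8]{Kel06}, and that is the homotopy category of a stable model category, see \cite{Sch10}. So the structure is not algebraic either.
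\end{proof}

We recall the facts about homotopies that we need. They can be found in \cite[\S I.2]{Qui67}, see also \cite[\S II.5]{Bau89}. Let $\M$ be a stable model category and write $[X,Y]$ for morphisms in $\Ho\M$. Given maps $f,f'\colon X\to Y$ between fibrant-cofibrant objects, a \emph{track} $F\colon f\Rightarrow f'$ is a homotopy class of homotopies from $f$ to $f'$. One exists if and only if $f=f'$ in $\Ho\M$.

\begin{itemize}
\item[(H1)] Fibrant-cofibrant objects, maps and tracks form a $2$-category with invertible $2$-cells. We denote vertical composition by $\circ$, composition of a track with a map by juxtaposition, and horizontal composition by $*$. Thus, for $F\colon f\Rightarrow f'$ and $G\colon g\Rightarrow g'$,
\[F*G=(Fg')\circ(fG)=(f'G)\circ(Fg)\colon fg\Rightarrow f'g'.\]
Composing a track with a zero map gives the identity track of $0$. Hence
\begin{equation}\label{eq:null}
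F*G=fG\quad\text{if }g'=0,\qquad\qquad F*G=Fg\quad\text{if }f'=0.
\end{equation}

\item[(H2)] The group of tracks from $0\colon X\to Y$ to itself is naturally isomorphic to $[\Sigma X,Y]$. Naturality means that, if $U$ corresponds to $u$, then $gUf$ corresponds to $g\,u\,\Sigma f$.

\item[(H3)] Fix a cylinder $X\times I$, with inclusions $\partial_0,\partial_1$, and a path object $Y^I$, with projections $d_0,d_1$. A track from $f\colon X\to Y$ to $0$ can be represented both by a left homotopy $L\colon X\times I\to Y$ and by a right homotopy $R\colon X\to Y^I$. Such $L$ and $R$ represent the same track if and only if there is a \emph{correspondence} between them, that is, a map $N\colon X\times I\to Y^I$ with
\[N\partial_0=R,\qquad N\partial_1=0,\qquad d_0N=L,\qquad d_1N=0.\]
\end{itemize}

The following lemma is the classical consequence of the vanishing of a Toda bracket, compare \cite[Chapter I]{Tod62}.

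\begin{lemma}\label{lem:Toda}
Let $X\xrightarrow{f}Y\xrightarrow{g}Z\xrightarrow{h}W$ be maps between fibrant-cofibrant objects. Suppose that there are tracks $F\colon gf\Rightarrow0$ and $G\colon hg\Rightarrow0$ with $hF=Gf$. Then, in $\Ho\M$, there are an exact triangle $X\xrightarrow{f}Y\xrightarrow{i}C\to\Sigma X$ and a morphism $q\colon C\to Z$ such that $qi=g$ and $hq=0$.
\end{lemma}

\begin{proof}
Let $i\colon Y\to C$ be the inclusion into the mapping cone of $f$, i.e.~the pushout of $(\partial_0,\partial_1)\colon X\amalg X\to X\times I$ along $(f,0)\colon X\amalg X\to Y$. Represent $F$ by a left homotopy $L\colon X\times I\to Z$ and $G$ by a right homotopy $R\colon Y\to W^I$. The map $q=(g,L)\colon C\to Z$ satisfies $qi=g$. By hypothesis and (H3), there is a correspondence $N$ between $hL$ and $Rf$. Then $(R,N)\colon C\to W^I$ is a right homotopy from $hq$ to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shift}]
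View $\proj{\Lambda}$ as a full triangulated subcategory of $\Ho\M$, for a stable model category $\M$. We may take $P^1$ and $P^2$ fibrant and cofibrant. Choose maps in $\M$ representing $a_1,a_2,b$, and denote them by the same letters. The embedding commutes with shifts up to natural isomorphism, so (H2) identifies the tracks from $0\colon P^1\to P^1$ to itself with the elements of
\[[\Sigma P^1,P^1]=e_1\Lambda e_1=k[b]/(b^4).\]

\emph{Step 1: a null-homotopy of $b^4$ which commutes with $b^2$.} The relations \eqref{eq:presentation} hold in $\Ho\M$, so there are tracks $K\colon b^2\Rightarrow a_1a_2$ and $G\colon a_2a_1\Rightarrow0$. Define
\[H=(a_1Ga_2)\circ(K*K)\colon b^4\Rightarrow a_1a_2a_1a_2\Rightarrow 0.\]
By \eqref{eq:null}, $a_2a_1G=G*G=Ga_2a_1$. By \eqref{eq:null} again and the interchange law,
\begin{align*}
b^2H=K*H&=(a_1a_2a_1Ga_2)\circ(K*K*K)\\
&=(a_1Ga_2a_1a_2)\circ(K*K*K)=H*K=Hb^2.
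\end{align*}

\emph{Step 2: the bracket anticommutes with $b$.} Both $bH$ and $Hb$ are tracks $b^5\Rightarrow0$. Let $u\in k[b]/(b^4)$ correspond to their difference
\[U=(bH)\circ(Hb)^{-1}\colon0\Rightarrow0.\]
By Step 1,
\[(bU)\circ(Ub)=(b^2H)\circ(bHb)^{-1}\circ(bHb)\circ(Hb^2)^{-1}\]
is the identity track. By (H2), this says that $bu+u\,\Sigma b=0$. The ring $k[b]/(b^4)$ is commutative, so
\begin{equation}\label{eq:anticommute}
(b+\Sigma b)\,u=0.
\end{equation}

\emph{Step 3: the bracket is invertible.} Suppose that $u$ is not a unit. Then it is a multiple of $b$, so $U=bV$ for some track $V\colon0\Rightarrow0$. The track $F=V^{-1}\circ H\colon b^4\Rightarrow0$ satisfies
\[bF=U^{-1}\circ(bH)=Hb.\]
Apply Lemma \ref{lem:Toda} to the maps $b,b^3,b$ and the tracks $F,H$. We obtain morphisms $i\colon P^1\to C$ and $q\colon C\to P^1$ in $\Ho\M$ with
\[ib=0,\qquad bq=0,\qquad qi=b^3.\]
Since $C$ is a cone of $b$, it is isomorphic to an object of $\proj{\Lambda}$. We can therefore regard $i$ as a column with entries in $\Lambda e_1$ and $q$ as a row with entries in $e_1\Lambda$. By \eqref{eq:zero} and \eqref{eq:basis},
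\[\{x\in\Lambda e_1: xb=0\}=k\,a_2b\oplus k\,b^3,\qquad
\{x\in e_1\Lambda: bx=0\}=k\,ba_1\oplus k\,b^3.\]
So all entries of $i$ and $q$ lie in $J^2$, and $b^3=qi\in J^4=0$. This is a contradiction.

Hence $u$ is a unit, and \eqref{eq:anticommute} gives $\Sigma b=-b$.
\end{proof}

\end{document}
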